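# Isotropy of hermitian forms and odd degree descent in cohomological dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field of cohomological dimension $\le 2$, hermitian forms are classified by invariants of degree at most two. We ask which values these invariants take in a given rank, or equivalently, which forms are isotropic. For an orthogonal involution on a division algebra of degree $r$, we show that the evident necessary condition on the Clifford algebra is also sufficient, up to an error $10\sqrt r$ in the logarithm of its index. We deduce the hermitian analogue of Springer's theorem over these fields outside a narrow range of Clifford indices, and show that it never fails by more than one hyperbolic plane. We also determine the trace forms of étale algebras of every rank.

## Introduction

Let $k$ be a field of characteristic $\ne 2$, and let $(D,\sigma)$ be a central division algebra over $k$ with an orthogonal involution. Its degree is a power of two, $r=2^m$. In their work on self-dual normal bases, Bayer-Fluckiger and Lenstra proved that hermitian forms that become isomorphic over an extension of odd degree are already isomorphic [BL 90]. This raises the question whether Springer's theorem holds in full: does an anisotropic hermitian form over $(D,\sigma)$ stay anisotropic over every extension of odd degree? By [Ka 13], this is equivalent to Karpenko's conjecture [Ka 00] that the form stays anisotropic over the function field of the Severi–Brauer variety of $D$. The answer is positive when $r\le 2$ (see [PSS 01], [D 01]), and for Galois extensions of odd degree [N 26]. The general case is open.

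Suppose from now on that ${\rm cd}_2(k)\le 2$. Hermitian forms are then classified by their rank, discriminant and Clifford invariant [BP 95]. This is the basis of the criterion for self-dual normal bases given in [BP 16]. The classification does not say which invariants occur in a given rank, so it does not decide isotropy. When index and exponent coincide in the Brauer groups of the finite extensions of $k$, these questions are treated in [CGP 04]; in that case $r\le 2$. In general $r$ is unbounded, by Merkurjev's construction [M 91]. The present paper deals with arbitrary $r$.

Let $r\ge 2$, and let $h$ be a hermitian form of rank $\rho$ over $(D,\sigma)$. Set $n=\rho r$, and let $2^{\ell(h)}$ be the smallest index of a simple factor of the Clifford algebra of $h$. Our main result (Theorem 5.3 and Corollary 5.4) is the following.

**Theorem.** *Assume that $\rho\ge 3$. If $h$ is isotropic, then $\ell(h)\le n/2-r-1$. If $\ell(h)\le n/2-r-10\sqrt r$, then $h$ is isotropic.*

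Within a Witt class, $n/2$ varies in steps of $r$. For large $r$, the theorem therefore gives the Witt index exactly, except when $\ell(h)$ lies in a proportion at most $10/\sqrt r$ of the residue classes modulo $r$.

It follows that Springer's theorem and Karpenko's conjecture hold for $h$ unless $\ell(h)$ lies between the two bounds. Even then, an anisotropic form acquires at most one hyperbolic plane over an extension of odd degree (Theorem 6.2). We have not been able to remove the error term, so *the question of Bayer-Fluckiger and Lenstra is not completely settled here, even in dimension two.*

The proof combines two operations attached to a quadratic subfield of $D$. Induction (§3) halves $r$ and roughly halves $\ell$. Descent (§4) halves $r$, and loses nothing when the subfield is the discriminant extension of the form. The first operation can be arranged so that the second one applies. Thus $r$ is divided by four each time the error is doubled, which accounts for the square root.

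In §7 we construct involutions with prescribed Clifford algebra, and compute the hermitian $u$-invariant of $(D,\sigma)$ up to the same error. It is close to $u(k)/r$, whereas the bounds known over general fields grow with $r$ (see [PS 13]). Section 8 gives a complete solution of the existence problem for trace forms of étale algebras (Theorem 8.1). That problem is solved in [GMS 03] in rank $\le 7$ over arbitrary fields, and in [EK 94] over number fields.

## §1. Definitions, notation and basic facts

Throughout, $k$ has characteristic $\ne 2$ and ${\rm cd}_2(k)\le 2$. The same then holds for its finite extensions. All forms are non-degenerate.

### 1.1. Quadratic forms

Let $F$ be any field of characteristic $\ne 2$. The *length* $\ell(\alpha)$ of $\alpha\in{\rm Br}_2(F)$ is defined by ${\rm ind}(\alpha)=2^{\ell(\alpha)}$. It is subadditive. It is unchanged by extensions of odd degree and by purely transcendental extensions, and it drops by at most $j$ in an extension of degree $2^j$.

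Let $q$ be a quadratic form of even dimension over $F$. We denote by $d(q)$ its signed discriminant, by $c(q)\in {\rm Br}_2(F)$ the class of its Clifford algebra, and by $q_{\rm an}$ its anisotropic part. Set
$$\ell(q)=\ell\big(c(q)_{F(\sqrt{d(q)})}\big).$$
This depends only on the Witt class of $q$ up to scalars. The class in the formula is that of a simple factor of the even Clifford algebra. Hence
$$\dim q\ge 2\ell(q)+2\quad\text{if }\dim q>0. \tag{1}$$

Write $\langle\!\langle a\rangle\!\rangle=\langle 1,-a\rangle$. We have $c(\langle\!\langle a\rangle\!\rangle\otimes q)=(a,d(q))$. On $I^2F$ the invariant $c$ is additive, and it takes the transfer ${\rm Tr}_*$ of a quadratic extension to the corestriction (see [EKM 08]).

Over $k$ we have $I^3k=0$, and $c:I^2k\to{\rm Br}_2(k)$ is an isomorphism. A form $q$ of positive dimension in $I^2k$ satisfies $\lambda q\simeq q$ for all $\lambda\in k^\times$, so it represents every element of $k^\times$. In particular:

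(2) *An anisotropic form over $k$ has no non-zero proper subform in $I^2k$.*

### 1.2. Hermitian forms

Let $(D,\sigma)$ be as in the introduction, of degree $r=2^m$, and let $W(D)$ be its Witt group. The *degree* of a hermitian form $(V,h)$ is $\deg h=r\cdot{\rm rk}\,h$. The parity of the rank is an invariant of the Witt class.

Let $F_D$ be the function field of the Severi–Brauer variety of $D$. Write $D\otimes F_D={\rm End}(P)$, with $\sigma$ adjoint to a symmetric bilinear form $b$. We denote by $q(h)$ the form on $V\otimes_DP$ given by
$$(v\otimes p,\ v'\otimes p')\mapsto b(p,h(v,v')p').$$
It is a quadratic form of dimension $\deg h$ over $F_D$. Replacing $\sigma$ by another orthogonal involution amounts to multiplying all forms by a fixed unit. This changes $q(h)$ only by a scalar, so we may choose $\sigma$ freely.

We use two facts on $F_D$.

(a) The kernel of ${\rm Br}(k)\to{\rm Br}(F_D)$ is the subgroup $\langle D\rangle$ generated by $[D]$ (Amitsur).

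(b) For $\alpha\in{\rm Br}(k)$, the index of $\alpha_{F_D}$ is the greatest common divisor of the indices of $\alpha$ and $\alpha+[D]$ (see [SV 92]).

### 1.3. Discriminant and length

Assume that $\deg h$ is even. Let $d(h)\in k^\times/k^{\times2}$ and $C(h)$ be the discriminant and the Clifford algebra of the adjoint involution (see [KMRT 98], §§7–8). Over $F_D$ they become $d(q(h))$ and the even Clifford algebra of $q(h)$. Set
$$\ell(h)=\ell(q(h)).$$
Both $d(h)$ and $\ell(h)$ depend only on the Witt class, and $d$ is a homomorphism. By (b) and the relations of [KMRT 98], §9.C, the number $2^{\ell(h)}$ is the smallest index of a simple factor of $C(h)$, as in the introduction.

If $K/k$ is finite, we view $h_K$ as a form over the division algebra $D'$ equivalent to $D_K$. The field $KF_D$ is purely transcendental over $F_{D'}$, and over it the forms $q(h)$ and $q(h_K)$ are similar. Hence $\ell(h_K)\le\ell(h)$, with equality if $[K:k]$ is odd.

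If $K$ is a quadratic subfield of $D$, then $D'$ is the centralizer of $K$. It has degree $r/2$, and ${\rm rk}\,h_K=2\,{\rm rk}\,h$.

### 1.4. The classification theorem

Let $I(D)\subset W(D)$ be the subgroup of classes of even rank and trivial discriminant. The Clifford invariant is a homomorphism
$${\rm Cl}:I(D)\to{\rm Br}_2(k)/\langle D\rangle.$$
The image of ${\rm Cl}(h)$ in ${\rm Br}(F_D)$ is $c(q(h))$. By (a), it can therefore be computed over $F_D$. For instance,
$${\rm Cl}(\langle\!\langle\lambda\rangle\!\rangle\otimes h)=(\lambda,d(h)). \tag{3}$$

**Theorem 1.1** ([BP 95], Theorem 4.4.1). *The homomorphism ${\rm Cl}$ is injective.*

## §2. Quadratic forms and Brauer classes

The first result is essentially due to Kahn [K 90]. We include the proof for convenience.

**Proposition 2.1.** *If $q$ is a non-zero anisotropic quadratic form of even dimension over $k$, then $\dim q=2\ell(q)+2$. Every $\alpha\in{\rm Br}_2(k)$ is a sum of $\ell(\alpha)$ symbols. In particular, $D$ is a tensor product of $m$ quaternion algebras.*

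**Proof.** By (1), only the upper bound on $\dim q$ has to be proved.

Assume first that $q\in I^2k$, and argue by induction on $\ell=\ell(q)$, which is $\ge1$. After an extension of odd degree, which keeps $q$ anisotropic, there is a quadratic extension $K=k(\sqrt a)$ with $\ell(q_K)=\ell-1$. Write
$$q=q_1\perp\langle\!\langle a\rangle\!\rangle\otimes\psi$$
with $(q_1)_K$ anisotropic. Then $\dim q_1\le2\ell$, by induction if $q_1\neq 0$. If $\dim\psi\le1$, we are done. Otherwise (2) gives $\dim q=4\le2\ell+2$.

Assume next that $d=d(q)$ is not a square. If $q$ is anisotropic over $k(\sqrt d)$, the first case applies there. If not, $q$ contains a binary form of discriminant $d$. Its complement lies in $I^2k$, so it is zero by (2).

Finally, the Clifford invariant of a form of dimension $2\ell+2$ in $I^2k$ is a sum of $\ell$ symbols. $\square$

**Lemma 2.2.** *Let $K=k(\sqrt a)$ be a quadratic extension, and let $q$ be a form of even dimension with $(a,d(q))=0$. Then $q\simeq{\rm Tr}_*\chi$ for some form $\chi$ over $K$.*

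**Proof.** The form $\langle\!\langle a\rangle\!\rangle\otimes q$ lies in $I^2k$ and has trivial Clifford invariant, so it is hyperbolic. By a theorem of Elman and Lam (see [EKM 08], Corollary 6.23), $q$ is then an orthogonal sum of binary forms $\lambda\langle1,-{\rm N}(x)\rangle$, with $\lambda\in k^\times$ and $x\in K^\times$. The form ${\rm Tr}_*\langle x\sqrt a\rangle$ has determinant $-{\rm N}(x)$. Hence each of these binary forms is a scalar multiple of a transfer, and so is a transfer. $\square$

**Lemma 2.3.** *Let $K/k$ be a quadratic extension, and let $\alpha\in{\rm Br}_2(k)$. There exists $\beta\in{\rm Br}_2(K)$ with ${\rm Cor}(\beta)=\alpha$ and $\ell(\beta)\le(\ell(\alpha)+1)/2$.*

**Proof.** By Proposition 2.1 we may assume that $\alpha$ is a sum of at most two symbols, and we must find $\beta$ of length $\le1$. Write $\alpha=c(q)$, with $q\in I^2k$ of dimension 6, and write $K=k(\sqrt a)$.

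By Lemma 2.2 we have $q={\rm Tr}_*\chi$ with $\dim\chi=3$. Comparing determinants gives ${\rm N}(\det\chi)=-a={\rm N}(\sqrt a)$ modulo squares. Hence $\det\chi=\lambda\sqrt a$ modulo squares, for some $\lambda\in k^\times$.

The form $\chi'=\chi\perp\langle\lambda\sqrt a\rangle$ has dimension 4 and lies in $I^2K$. Its transfer is Witt equivalent to $q$. Take $\beta=c(\chi')$. $\square$

## §3. Induction from a quadratic subfield

Write $D=Q_1\otimes\cdots\otimes Q_m$, where the $Q_j$ are quaternion algebras. For a quadratic subfield $K$ of $Q_1$, the centralizer of $K$ in $D$ is $D'=K\otimes Q_2\otimes\cdots\otimes Q_m$.

**Lemma 3.1.** *Assume that $m\ge2$, and let $d\in k^\times$. There exist a quadratic subfield $K$ of $Q_1$ and an element $\delta\in K^\times$ such that ${\rm N}_{K/k}(\delta)=d$ modulo squares and $K(\sqrt\delta)$ is a quadratic subfield of $D'$.*

**Proof.** The norm form of $Q_1$ represents $d$. So $d={\rm N}_{K/k}(x)$ for some $x$ in a quadratic subfield $K$ of $Q_1$. Let $t:K\to k$ be a non-zero linear form with $t(x)=0$, and let $\phi$ be the form $v\mapsto v^2$ on the pure quaternions of $Q_2$.

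The form $t_*(\phi_K)=\phi\otimes t_*\langle1\rangle$ has dimension 6 and is similar to a subform of a 3-fold Pfister form. It is therefore isotropic. Thus there is a non-zero pure quaternion $v\in K\otimes Q_2$ with $v^2\in kx$. Since $D'$ is a division algebra, $\delta=v^2$ has the required properties. $\square$

Let $m\geq 2$ and $K\subset Q_1$. Choose for $\sigma$ a product of orthogonal involutions of the $Q_j$, the first of which fixes $K$. Then $\sigma$ restricts to an orthogonal involution of $D'$. Extension of scalars from $D'$ to $D$ preserves ranks, and defines a homomorphism
$${\rm Ind}:W(D')\to W(D).$$

**Lemma 3.2.** *For a form $\varphi$ over $D'$ we have $q({\rm Ind}\,\varphi)={\rm Tr}_*(q')$, where $q'$ is a form over $KF_D$ similar to $q(\varphi)_{KF_D}$. Consequently*
$$d({\rm Ind}\,\varphi)={\rm N}_{K/k}\,d(\varphi),$$
*and for $\varphi\in I(D')$ we have ${\rm Cl}({\rm Ind}\,\varphi)={\rm Cor}_{K/k}\,{\rm Cl}(\varphi)$.*

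**Proof.** Use the notation of 1.2. The elements of $K$ are self-adjoint for $b$, so $b={\rm Tr}\circ b'$ for a symmetric $KF_D$-bilinear form $b'$ on $P$. We have $D'\otimes_KKF_D={\rm End}_{KF_D}(P)$, and its involution is adjoint to $b'$.

If $V'$ is the space of $\varphi$, then $(V'\otimes_{D'}D)\otimes_DP=V'\otimes_{D'}P$. This gives the first assertion. The other two follow from it, since $\dim q'$ is even. $\square$

**Proposition 3.3.** *Assume that $m\ge1$, and let $d\in k^\times$.*

(i) *If $m\ge2$, or if $k(\sqrt d)$ is a quadratic subfield of $D$, there is a form of rank one and discriminant $d$.*

(ii) *There is a form of rank two and discriminant $d$.*

(iii) *The homomorphism ${\rm Cl}$ is bijective.*

Part (i) is also a consequence of [PSS 93].

**Proof.** (i) Every orthogonal involution of $D$ is adjoint to a form of rank one. If $m=1$ and $v$ is a non-zero pure quaternion, the composite of ${\rm Int}(v)$ and the canonical involution is orthogonal of discriminant $v^2$. The case $m\ge2$ follows by induction from Lemmas 3.1 and 3.2.

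(ii) For $m\ge2$ use (i). For $m=1$, write $d={\rm Nrd}(x)$ and $x=vv'$ with $v,v'$ pure. Then $d=v^2v'^2$, and (i) applies to each factor.

(iii) This follows from (ii), formula (3) and Theorem 1.1. $\square$

## §4. Descent from a quadratic subfield

Assume that $m\ge1$. Let $K=k(i)$ be a quadratic subfield of $D$, with $i^2=a\in k^\times$.

Call a rank one form $\langle u\rangle$ *special* if $\sigma(i)u=-ui$. This means that $i$ is skew-symmetric for the adjoint involution. The determinant of that involution is then ${\rm Nrd}(i)$, so all special forms have the same discriminant.

Part (i) of the next lemma is the argument underlying the exact sequence of Parimala, Sridharan and Suresh ([BP 95], Appendix 2).

**Lemma 4.1.** (i) *Special forms become hyperbolic over $K$. Every anisotropic form can be written $h=h_1\perp h_2$, where $(h_1)_K$ is anisotropic and $h_2$ is a sum of special forms.*

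(ii) *A sum of an even number of special forms lies in $I(D)$, and its Clifford invariant is $(a,\lambda)$ for some $\lambda\in k^\times$.*

**Proof.** (i) Let $e=\frac12(1+i\otimes i^{-1})\in D\otimes_kK$. Expanding the product shows that $\sigma(e)ue=0$ if and only if $\sigma(i)u=-ui$. A special form is therefore isotropic over $K$. As it has rank two over $D'$, it is hyperbolic.

Suppose that $h$ is anisotropic and that $V\otimes K$ has a non-zero totally isotropic submodule $U$. Since $D\otimes K$ is simple, $Ue\ne0$. Since $(1\otimes i)e=(i\otimes1)e$, a non-zero element of $Ue$ has the form $(v\otimes1)e$ with $v\in V$. Then $u=h(v,v)$ is non-zero and satisfies $\sigma(e)ue=0$. So $h$ has a special orthogonal summand, and we conclude by induction on the rank.

(ii) Such a sum has even rank and trivial discriminant. Let $\alpha$ represent its Clifford invariant. By (i) we have $\alpha_K\in\langle D_K\rangle$, so $K$ splits $\alpha$ or $\alpha+[D]$. $\square$

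**Proposition 4.2.** *Let $w\in W(D)$ have discriminant $a$, and let $\rho$ have the parity of the rank of $w$. If $w_K$ is represented by a form of rank $2\rho$, then $w$ is represented by a form of rank $\rho$.*

**Proof.** Decompose the anisotropic representative of $w$ as in Lemma 4.1. Then ${\rm rk}\,h_1\le\rho$. If ${\rm rk}\,h_2$ is odd, then ${\rm rk}\,h_1\le\rho-1$, and we move one special form from $h_2$ to $h_1$.

In either case we now have ${\rm rk}\,h_1\le\rho$ and $h_2\in I(D)$, with ${\rm Cl}(h_2)=(a,\lambda)$. Hence $d(h_1)=a$. By (3) and Theorem 1.1, the classes of $h_2$ and $\langle-1,\lambda\rangle\otimes h_1$ are equal. Therefore $w$ is the class of $\lambda h_1$. Adding hyperbolic planes gives rank $\rho$. $\square$

Without a condition on the discriminant, we have a weaker statement.

**Proposition 4.3.** *Assume that $K\subset Q_1$. In the decomposition of Lemma 4.1 (i), we have ${\rm rk}\,h_2\le2$ if $m\ne2$, and ${\rm rk}\,h_2\le3$ if $m=2$.*

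**Proof.** Assume that $m=2$. By Proposition 3.3 there is a form $g$ of rank one and discriminant $a$. By Lemma 4.1 (ii), formula (3) and Theorem 1.1, a sum of four special forms is Witt equivalent to $\langle\!\langle\lambda\rangle\!\rangle\otimes g$ for some $\lambda$. It is therefore isotropic.

Assume that $m\ne2$. Write $D=Q_1\otimes D_1$ and $\sigma=\sigma_1\otimes\tau$, with $\sigma_1$ and $\tau$ orthogonal and $\sigma_1(i)=-i$. For every $\tau$-symmetric $x\in D_1^\times$, the form $\langle x\rangle$ is special. We claim that
$${\rm Cl}\langle x,-1\rangle=(a,{\rm Nrd}_{D_1}(x)).$$

Indeed, $i$ is skew-adjoint for $b$, so $b$ is the trace of a $KF_D/F_D$-hermitian form on $P$. The operator $x$ is $KF_D$-linear, of determinant ${\rm Nrd}_{D_1}(x)$. Thus $q(\langle x,-1\rangle)$ is the trace of a hermitian form of even rank and signed discriminant ${\rm Nrd}_{D_1}(x)$. Diagonalizing this hermitian form proves the claim.

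The elements ${\rm Nrd}_{D_1}(x)$ meet every square class. This is clear for $m=1$, and follows from Proposition 3.3 (i) for $m\ge3$. Now let $g$ be a sum of three special forms. By Lemma 4.1 (ii) and Theorem 1.1, the form $g\perp\langle-1\rangle$ is Witt equivalent to some $\langle x,-1\rangle$. So $g$ is Witt equivalent to $\langle x\rangle$, and is isotropic. $\square$

## §5. The isotropy criterion

Let $m\ge1$, and let $e$ be a real number. Denote by $P(m,e)$ the following statement, for all fields $k$ as in §1 and all $(D,\sigma)$ of degree $r=2^m$.

> *If $w\in W(D)$, if $\rho$ has the parity of the rank of $w$, and if $\rho r/2\ge\ell(w)+e$, then $w$ is represented by a form of rank $\rho$.*

**Lemma 5.1.** *The statement $P(m,r+2)$ holds.*

**Proof.** Let $h$ be anisotropic, and apply Proposition 4.3 successively in the degrees $r,r/2,\dots,2$. We end with an anisotropic quadratic form of even dimension and of length $\le\ell(h)$. Its dimension is at most $2\ell(h)+2$, by Proposition 2.1.

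The step in degree $s$ lowers the degree of the form by at most $2s$ if $s\ne4$, and by at most $12$ if $s=4$. The total loss is at most $4r$. Hence
$$\deg h\le2\ell(h)+4r+2.$$

If $\rho r/2\ge\ell(h)+r+2$, this gives ${\rm rk}\,h<\rho+2$. By parity, ${\rm rk}\,h\le\rho$. $\square$

The next proposition is the main step.

**Proposition 5.2.** *Assume that $m\ge3$, and let $w\in W(D)$. There exist a quadratic subfield $K$ of $Q_1$ and a class $\varphi\in W(D')$ such that:*

(i) ${\rm Ind}\,\varphi=w$;

(ii) $K(\sqrt{d(\varphi)})$ *is a quadratic subfield of $D'$;*

(iii) $\ell(\varphi)\le\ell(w)/2+m+2$.

**Proof.** Apply Lemma 3.1 to $d=d(w)$, and set $Z=K(\sqrt\delta)$. By Proposition 3.3 there is a class $\varphi_0\in W(D')$ of discriminant $\delta$ whose rank has the same parity as that of $w$.

*Step 1. We may assume that $\ell(\varphi_0)\le m/2$.*

The class $(\varphi_0)_Z$ has even rank and trivial discriminant. Let $\gamma\in{\rm Br}_2(Z)$ represent its Clifford invariant. Over $ZF_{D'}$, the class $\gamma$ is the restriction of $c(q(\varphi_0))\in{\rm Br}_2(F_{D'})$. Hence ${\rm Cor}_{Z/K}(\gamma)$ vanishes over $F_{D'}$. By 1.2 (a) it lies in $\langle D'\rangle$, so its length is at most $m-1$.

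Lemma 2.3 provides $\gamma'\in{\rm Br}_2(Z)$ with the same corestriction and with $\ell(\gamma')\le m/2$. The sequence
$${\rm Br}_2(K)\xrightarrow{\rm Res}{\rm Br}_2(Z)\xrightarrow{\rm Cor}{\rm Br}_2(K)$$
is exact, so $\gamma'-\gamma=\theta_Z$ for some $\theta\in{\rm Br}_2(K)$. Add to $\varphi_0$ the element of $I(D')$ with Clifford invariant $\theta$. Then $c(q(\varphi_0))$ restricts to $\gamma'$ over $ZF_{D'}$, as required.

*Step 2. The class $w_1=w-{\rm Ind}\,\varphi_0$ lies in $I(D)$, and $\ell(w_1)\le\ell(w)+m+3$.*

The first assertion follows from Lemma 3.2. Let $\bar\delta$ be the conjugate of $\delta$ over $k$, and set
$$M=KF_D(\sqrt\delta,\sqrt{\bar\delta}).$$
The degree of $M/F_D$ divides 8, and $d$ is a square in $M$.

By Lemma 3.2, the form $q({\rm Ind}\,\varphi_0)$ becomes $q'\perp\bar q'$ over $M$, where $\bar q'$ is the conjugate of $q'$. The forms $q(w)$, $q'$ and $\bar q'$ all lie in $I^2M$. Their Clifford invariants have lengths at most $\ell(w)$, $m/2$ and $m/2$. So $c(q(w_1))$ has length at most $\ell(w)+m$ over $M$, and at most $\ell(w)+m+3$ over $F_D$.

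*Step 3. Construction of $\varphi$.*

By 1.2 (b), the invariant ${\rm Cl}(w_1)$ has a representative $\alpha\in{\rm Br}_2(k)$ with $\ell(\alpha)=\ell(w_1)$. By Lemma 2.3 we can write $\alpha={\rm Cor}_{K/k}(\beta)$ with
$$\ell(\beta)\le(\ell(w)+m+4)/2.$$
Let $\varphi_1\in I(D')$ have Clifford invariant $\beta$. Lemma 3.2 and Theorem 1.1 give ${\rm Ind}\,\varphi_1=w_1$.

Set $\varphi=\varphi_0+\varphi_1$. Then (i) and (ii) hold, and $\ell(\varphi)\le\ell(\varphi_0)+\ell(\beta)$ gives (iii). $\square$

**Theorem 5.3.** *Assume that $r\ge2$. Let $w\in W(D)$, and let $\rho\ge1$ have the parity of the rank of $w$.*

(i) *If $w$ is represented by a form of rank $\rho$, then $\rho r/2\ge\ell(w)+1$.*

(ii) *If $\rho r/2\ge\ell(w)+10\sqrt r$, then $w$ is represented by a form of rank $\rho$.*

**Proof.** Part (i) is inequality (1).

For (ii), we first show that for $m\ge3$
$$P(m-2,e)\ \Longrightarrow\ P(m,\ 2e+2m+4). \tag{4}$$
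Assume that $\rho r/2\ge\ell(w)+2e+2m+4$. Take $K$ and $\varphi$ as in Proposition 5.2, and set $Z=K(\sqrt{d(\varphi)})$. The class $\varphi_Z$ has even rank over a division algebra of degree $r/4$, and
$$\tfrac12\cdot2\rho\cdot\tfrac r4\ \ge\ \tfrac12\ell(w)+m+2+e\ \ge\ \ell(\varphi_Z)+e.$$
By $P(m-2,e)$, it is represented in rank $2\rho$. By Proposition 4.2, the class $\varphi$ is represented in rank $\rho$. So is $w={\rm Ind}\,\varphi$. This proves (4).

Now set $e_m=2^m+2$ for $m\le4$, and $e_m=2e_{m-2}+2m+4$ for $m\ge5$. By Lemma 5.1 and (4), the statement $P(m,e_m)$ holds for all $m\ge1$.

The numbers $f_m=e_m+2m+12$ satisfy $f_m=2f_{m-2}$ for $m\ge5$. Moreover $f_3=28<10\sqrt8$ and $f_4=38<10\sqrt{16}$. Hence $e_m<10\sqrt r$ for $m\ge3$. This also holds for $e_1=4$ and $e_2=6$. $\square$

**Corollary 5.4.** *Assume that $r\ge2$, and let $h$ be a form of rank $\ge3$ and degree $n$. If $h$ is isotropic, then $\ell(h)\le n/2-r-1$. If $\ell(h)\le n/2-r-10\sqrt r$, then $h$ is isotropic.*

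**Proof.** Apply Theorem 5.3 with $\rho={\rm rk}\,h-2$. $\square$

**Remark.** The term $10\sqrt r$ can be replaced by the integer $e_m$ of the proof. Its first values are $4,6,10,18,34,52,86,124$.

## §6. Extensions of odd degree

**Proposition 6.1.** *Assume that $r\ge2$. If $h$ is anisotropic, then*
$$\deg h-\dim q(h)_{\rm an}\le4r-4.$$

**Proof.** Denote the left hand side by $\Delta(h)$. If $r=2$, then $q(h)$ is anisotropic by [PSS 01], so $\Delta(h)=0$.

In general, decompose $h$ as in Proposition 4.3. The form $(h_1)_K$ is anisotropic and Witt equivalent to $h_K$. By 1.3 we have $\dim q((h_1)_K)_{\rm an}\le\dim q(h)_{\rm an}$. Hence
$$\Delta(h)\le\Delta((h_1)_K)+r\cdot{\rm rk}\,h_2.$$
For $r=4$ this gives $\Delta(h)\le12$. For $r\ge8$ it gives $\Delta(h)\le(2r-4)+2r$ by induction. $\square$

**Theorem 6.2.** *Assume that $r\ge2$. Let $h$ be an anisotropic form of degree $n$, and let $L/k$ be an extension of odd degree.*

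(i) *The Witt index of $h_L$ is at most $1$.*

(ii) *The forms $h_L$ and $q(h)$ are anisotropic, unless*
$$n/2-r-10\sqrt r<\ell(h)<n/2-r.$$

**Proof.** (i) Let $j$ be the Witt index of $h_L$. By Springer's theorem for the extension $LF_D/F_D$, the Witt index of $q(h)$ is at least $jr$. Proposition 6.1 gives $2jr\le4r-4$, so $j\le1$.

(ii) Suppose that $h_L$ is isotropic. It is not hyperbolic by [BL 90], so its rank is at least 3. We have $\ell(h_L)=\ell(h)$. Corollary 5.4, applied to $h_L$ and to $h$, gives the two inequalities.

Finally, if $q(h)$ is isotropic, then $h$ is isotropic over some extension of odd degree by [Ka 13], and the same inequalities follow. $\square$

## §7. Prescribed Clifford algebras and the $u$-invariant

In this section we assume that $r\ge4$. Let $Z$ be a quadratic étale $k$-algebra. Call a class $\gamma\in{\rm Br}_2(Z)$ *admissible* if ${\rm Cor}_{Z/k}(\gamma)=[D]$. The class of $C(h)$ over its center is admissible (see [KMRT 98], (9.14)).

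The conjugate of an admissible class $\gamma$ is $\gamma+[D_Z]$. If $Z=k\times k$, we define $\ell(\gamma)$ as the smaller of the lengths of the two components.

**Lemma 7.1.** *Let $\gamma\in{\rm Br}_2(Z)$ be admissible. There are Witt classes of both rank parities whose non-zero representatives have a Clifford algebra with center $Z$ and with class $\gamma$, up to conjugation.*

**Proof.** By Proposition 3.3 there is a form $h$ of either parity such that $C(h)$ has center $Z$. The class $\gamma-[C(h)]$ has trivial corestriction, so it equals $\theta_Z$ for some $\theta\in{\rm Br}_2(k)$.

Add to $h$ the element of $I(D)$ with Clifford invariant $\theta$. The new Clifford algebra is admissible, and agrees with $\gamma$ over $F_D$. By 1.2 (a), its class is $\gamma$ or $\gamma+[D_Z]$. $\square$

**Theorem 7.2.** *Let $n=\rho r$, and let $\gamma\in{\rm Br}_2(Z)$ be admissible with $\ell(\gamma)\le n/2-10\sqrt r$. Then $M_\rho(D)$ has an orthogonal involution whose Clifford algebra has center $Z$ and class $\gamma$.*

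The condition $\ell(\gamma)\le n/2-1$ is necessary.

**Proof.** Combine Lemma 7.1 and Theorem 5.3. $\square$

Let $u(D,\sigma)$ be the supremum of the ranks of the anisotropic hermitian forms over $(D,\sigma)$.

**Theorem 7.3.** *Assume that $u=u(k)$ is finite. Then*
$$\left\lceil\frac{u-2m}{r}\right\rceil+1\ \le\ u(D,\sigma)\ \le\ \left\lceil\frac{u+21\sqrt r}{r}\right\rceil+1.$$
*In particular, if $r\ge u+21\sqrt r$, then every form of rank $\ge3$ is isotropic, and Springer's theorem holds for all forms over $(D,\sigma)$.*

**Proof.** Let $\lambda$ be the largest length of an element of ${\rm Br}_2(k)$. We have $u=2\lambda+2$. Indeed, Proposition 2.1 gives $u\ge2\lambda+2$. A form of dimension $2\lambda+3$ has codimension one in a form of $I^2k$, and the latter is isotropic. So the former contains a form of $I^2k$ of dimension $2\lambda+2$, and it is isotropic by (2).

*Upper bound.* We have $\ell(h)\le\lambda+(m+1)/2$ for all $h$. This is clear if $d(h)=1$. Otherwise, Lemma 2.3 shows that $[C(h)]$ is the sum of a class of length $\le(m+1)/2$ and a class coming from ${\rm Br}_2(k)$.

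If $h$ is anisotropic of rank $\rho\ge3$, Corollary 5.4 now gives
$$(\rho-2)r<2\ell(h)+20\sqrt r\le u+m-1+20\sqrt r\le u+21\sqrt r.$$

*Lower bound.* If $\lambda=m$, the bound is $2$, and any form of rank two with non-trivial discriminant is anisotropic.

If $\lambda>m$, take $\alpha$ of length $\lambda$ and apply Lemma 7.1 to $\gamma=(\alpha,\alpha+[D])$. We obtain two non-zero Witt classes of length $\ge\lambda-m$. By (1), their anisotropic representatives have rank at least $(u-2m)/r$. The two ranks have different parities, which gives the bound.

The last assertion follows from the upper bound and [BL 90]. $\square$

## §8. Trace forms

If $E$ is an étale $k$-algebra, we denote by $q_E$ its trace form. The condition in the next theorem is necessary over any field of characteristic $\ne 2$ (Serre [Se 84]), but it is not sufficient in general (see [RS 19]).

**Theorem 8.1.** *Let $n=2^{n_1}+\cdots+2^{n_s}$, with distinct $n_j$. A quadratic form $q$ of dimension $n$ over $k$ is the trace form of an étale algebra if and only if it contains $\langle2^{n_1},\dots,2^{n_s}\rangle$.*

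**Proof.** Over a suitable extension of odd degree, an étale algebra of rank $n$ is a product of algebras of ranks $2^{n_j}$. Their unit elements span the required subform. By Springer's theorem, this subform is contained in $q_E$ over $k$.

For the converse, we may split $q$ into blocks and assume that $n=2^t$ and that $q$ represents $2^t$. We argue by induction on $t$, the case $t=0$ being clear.

Let $t\ge1$. Write $2^tq=\langle1\rangle\perp q'$, and set $d=d(q)$. We claim that $q'$ represents an element $a\in k^\times$ with $(a,d)=0$. If $d$ is a square, any non-zero value will do. Otherwise, note that $\langle d\rangle\perp q'$ lies in $I^2k$, and so represents $1$. Thus $dy^2+q'(v)=1$ for some $y$ and $v$, and we take $a=1-dy^2$.

Write $q=2^t\langle1,a\rangle\perp q''$, and set $K=k[X]/(X^2-a)$. We have
$$(a,d(q''))=(a,-ad)=0.$$
Hence $q''={\rm Tr}_*\chi$ for a form $\chi$ of rank $2^{t-1}-1$ over $K$. This is Lemma 2.2 if $K$ is a field, and is obvious if $K=k\times k$. Therefore
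$$q\simeq{\rm Tr}_*\big(\langle2^{t-1}\rangle\perp\chi\big).$$
By induction, $\langle2^{t-1}\rangle\perp\chi$ is the trace form of an étale $K$-algebra $E$. Viewing $E$ as a $k$-algebra, we obtain $q\simeq q_E$. $\square$

## Bibliography

[BL 90] E. Bayer-Fluckiger and H. W. Lenstra, Jr., Forms in odd degree extensions and self-dual normal bases, *Amer. J. Math.* **112** (1990), 359–373.

[BP 95] E. Bayer-Fluckiger and R. Parimala, Galois cohomology of the classical groups over fields of cohomological dimension $\le2$, *Invent. Math.* **122** (1995), 195–229.

[BP 16] E. Bayer-Fluckiger and R. Parimala, Cohomological invariants for $G$-Galois algebras and self-dual normal bases, arXiv:1608.04483.

[CGP 04] J.-L. Colliot-Thélène, P. Gille and R. Parimala, Arithmetic of linear algebraic groups over 2-dimensional geometric fields, *Duke Math. J.* **121** (2004), 285–341.

[D 01] I. Dejaiffe, Formes antihermitiennes devenant hyperboliques sur un corps de déploiement, *C. R. Acad. Sci. Paris* **332** (2001), 105–108.

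[EKM 08] R. Elman, N. Karpenko and A. Merkurjev, *The Algebraic and Geometric Theory of Quadratic Forms*, AMS Colloquium Publications **56** (2008).

[EK 94] M. Epkenhans and M. Krüskemper, On trace forms of étale algebras and field extensions, *Math. Z.* **217** (1994), 421–434.

[GMS 03] S. Garibaldi, A. Merkurjev and J-P. Serre, *Cohomological Invariants in Galois Cohomology*, AMS University Lecture Series **28** (2003).

[K 90] B. Kahn, Quelques remarques sur le $u$-invariant, *Sém. Théor. Nombres Bordeaux* **2** (1990), 155–161.

[Ka 00] N. Karpenko, On anisotropy of orthogonal involutions, *J. Ramanujan Math. Soc.* **15** (2000), 1–22.

[Ka 13] N. Karpenko, Isotropy of orthogonal involutions (with an appendix by J-P. Tignol), *Amer. J. Math.* **135** (2013), 1–15.

[KMRT 98] M. Knus, A. Merkurjev, M. Rost and J-P. Tignol, *The Book of Involutions*, AMS Colloquium Publications **44** (1998).

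[M 91] A. Merkurjev, Simple algebras and quadratic forms, *Izv. Akad. Nauk SSSR Ser. Mat.* **55** (1991), 218–224.

[N 26] A. H. Nokhodkar, A Galois-type Springer theorem for hermitian and generalized quadratic forms, arXiv:2611.06177.

[PS 13] S. Parihar and V. Suresh, On the $u$-invariant of hermitian forms, *Proc. Indian Acad. Sci. Math. Sci.* **123** (2013), 303–313.

[PSS 93] R. Parimala, R. Sridharan and V. Suresh, A question on the discriminants of involutions of central division algebras, *Math. Ann.* **297** (1993), 575–580.

[PSS 01] R. Parimala, R. Sridharan and V. Suresh, Hermitian analogue of a theorem of Springer, *J. Algebra* **243** (2001), 780–789.

[RS 19] Z. Reichstein and A. K. Shukla, Essential dimension of double covers of symmetric and alternating groups, arXiv:1906.03698.

[SV 92] A. Schofield and M. Van den Bergh, The index of a Brauer class on a Brauer–Severi variety, *Trans. Amer. Math. Soc.* **333** (1992), 729–739.

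[Se 84] J-P. Serre, L'invariant de Witt de la forme ${\rm Tr}(x^2)$, *Comment. Math. Helv.* **59** (1984), 651–676.
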